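\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\lms}{\longmapsto}
\newcommand{\lra}{\longrightarrow}
\newcommand{\K}{{\mathbf K}}
\newcommand{\ii}{{\mathbf i}}
\newcommand{\x}{\widehat x}
\newcommand{\y}{\widehat y}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}

\title{The cluster intertwiner and d'Alembert's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

{\bf Abstract.} We give a short, self-contained proof of the main theorem of
Fock and Goncharov's paper \cite{FG1}: the integral operator assigned to a
cluster mutation intertwines the actions of the Heisenberg algebras of the two
seeds. The phase of the Fourier transform of its kernel is d'Alembert's solution
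of the wave equation. The theorem follows by differentiating this phase once.

\vskip 3mm
A seed $\ii$ determines two mutually commuting families of operators
$\x_j^{+}$, $\x_j^{-}$ in a Hilbert space $L^2({\cal A}^+_\ii)$. For a mutation
$\ii\to\ii'$ in the direction $k$, Fock and Goncharov built from the quantum
dilogarithm a kernel $G$, and from it an operator
$$
\K:\ L^2({\cal A}^+_\ii)\lra L^2({\cal A}^+_{\ii'}).
$$
Theorem 4.3 of \cite{FG1} says that conjugation by $\K$ realizes the quantum
mutation formulas on both families.

Two approaches to it are known. In {\it loc.\ cit.} the intertwining conditions
are turned into an overdetermined system of differential equations for the
Fourier transform of $G$. One adds and subtracts these equations, rewrites them
using several identities for the signs of the matrix entries, and integrates.

The second approach is due to the same authors \cite{FG2}, and was developed by
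Kim \cite{Ki}. It writes the intertwiner as a linear change of variables composed
with a ratio of two quantum dilogarithms of selfadjoint operators. To get the
theorem this way one conjugates the generators by each factor, and assembles the
results for either sign of the matrix entry $\varepsilon_{jk}$. A Fourier
transform is then still needed to identify the product with the operator defined
by $G$. (These two papers go on to exponentiated generators and to relations
between the intertwiners. Neither is part of the theorem of \cite{FG1}, and we do
not treat them.)

\vskip 3mm
Our proof has two steps. Let $\psi$ be the even part of the quantum logarithm.
First, the definition of $\K$ says that, between two Fourier transforms, it is
multiplication by $e^{S/2\pi i\hbar_k}$, where
$$
S=tr+\int_{p-t}^{p+t}\psi(z)\,dz .
$$
Here $t$ is the Fourier variable, and $p$, $r$ are linear forms in the other
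variables. Second, the generators become first order differential operators, and
the intertwining relations are read off from
$$
(\partial_t\pm\partial_p)S=r+2\psi(p\pm t),\qquad \partial_rS=t .
$$
One line covers all $j\neq k$, both families, and both signs of
$\varepsilon_{jk}$. There is no system to solve, and there are no intermediate
operators to commute with the generators. The same description of $\K$ shows
that it is unitary and preserves the Schwartz space. So the relations hold as
equalities of selfadjoint operators, domains included.

\vskip 3mm
Several ingredients are borrowed. The kernel and the use of the Fourier transform
come from \cite{FG1}. Gluing by the quantum logarithm goes back to Chekhov and
Fock \cite{CF}. Our two characteristic directions reflect the commutativity of
the two families, which also underlies the factorization in \cite{FG2}. That
factorization exists in two signed versions, see \cite{Ke}, \cite{KN},
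\cite{Ki}, and the formula for $S$ is the average of the two. Passing to $\psi$
amounts to removing a Gaussian factor from the quantum dilogarithm, as in
Ruijsenaars' hyperbolic gamma function \cite{R}. What we add is the observation
that, in this normalization, the derivatives of $S$ match the matrix mutation
rule of Fomin and Zelevinsky \cite{FZ} term by term.

\vskip 3mm
Section 2 contains the definitions. Section 3 explains where $S$ comes from, and
is not used in the proofs. The main result is Theorem \ref{main}.\footnote{We use
the kernel obtained at the end of the proof in \cite{FG1}. The display which
introduces $G$ there differs from it by a misprint; see Remark 1 in Section 4.1.}
Proposition \ref{unique} says in what sense $\K$ is unique. The three properties
of the quantum logarithm that we need are proved in Section 5.

\section{Seeds and Heisenberg algebras}

\subsection{Basic definitions}

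We fix a real number $\hbar\neq0$. The letters $j,k,l$ are indices, and
$i=\sqrt{-1}$.

A {\em seed} $\ii=(I,\varepsilon,d)$ consists of a finite set $I$, an integer
matrix $(\varepsilon_{jl})_{j,l\in I}$, and positive numbers $d_j$ for which
$\varepsilon_{jl}/d_l$ is skew-symmetric. Put $\hbar_j:=\hbar/d_j$. Then
\begin{equation}\label{skew}
\hbar_j\varepsilon_{kj}=-\hbar_k\varepsilon_{jk},\qquad
\hbar_j|\varepsilon_{kj}|=\hbar_k|\varepsilon_{jk}|,\qquad
\varepsilon_{kk}=0 .
\end{equation}
The {\em mutation in the direction $k$} produces the seed
$\ii'=(I,\varepsilon',d)$, where
\begin{equation}\label{mut}
\varepsilon'_{jl}=
\begin{cases}
-\varepsilon_{jl}&\text{if } k\in\{j,l\},\\[1mm]
\varepsilon_{jl}+\frac12\bigl(|\varepsilon_{jk}|\varepsilon_{kl}
+\varepsilon_{jk}|\varepsilon_{kl}|\bigr)&\text{otherwise.}
\end{cases}
\end{equation}

The positive part ${\cal A}^+_\ii$ of the seed ${\cal A}$-torus is $\R^I$, with
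the logarithmic coordinates $a_j$ and the Lebesgue measure. Let
${\cal S}_\ii\subset L^2({\cal A}^+_\ii)$ be the ordinary Schwartz space of
$\R^I$. It carries the operators
$$
\x_j^{\pm}:=\sum_l\varepsilon_{jl}a_l\pm\pi i\hbar_j\frac{\partial}{\partial a_j}.
$$
Each is essentially selfadjoint, since the Fourier transform in $a_j$ turns it
into multiplication by a real linear function. By (\ref{skew}),
$$
[\x_j^{\pm},\x_l^{\pm}]=\mp2\pi i\hbar_l\varepsilon_{jl},\qquad
[\x_j^{+},\x_l^{-}]=0 .
$$
The {\em Heisenberg algebra} ${\cal H}^\hbar_\ii$ has selfadjoint generators
$x_j$ with $[x_j,x_l]=2\pi i\hbar_l\varepsilon_{jl}$. Let
$\ii^o:=(I,-\varepsilon,d)$ be the chiral dual seed. As in \cite{FG1}, the
generators of the two factors of
${\cal H}^\hbar_\ii\otimes{\cal H}^\hbar_{\ii^o}$ act by $\x_j^{-}$ and by
$-\x_j^{+}$ respectively.

For the seed $\ii'$ we denote the coordinates by $a'_k$ and $a_l$, $l\neq k$, and
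the operators by $\x_j^{\prime\pm}$.

\subsection{The gluing map}

From now on $k$ is fixed. Set
$$
h:=\hbar_k,\qquad p:=\sum_l\varepsilon_{kl}a_l,\qquad
r:=\sum_l|\varepsilon_{kl}|a_l .
$$
The forms $p$ and $r$ do not involve $a_k$. Let $\phi=\phi^h$ and $\Phi=\Phi^h$
be the quantum logarithm and dilogarithm, see (\ref{phi}), and put
$$
\psi(z):=\phi(z)-z/2 .
$$

The {\em gluing map} sends the generators of ${\cal H}^\hbar_{\ii'}$ to
$$
x'_k\lms-x_k,\qquad
x'_j\lms x_j-\varepsilon_{jk}\,\phi\bigl(-\sgn(\varepsilon_{jk})x_k\bigr),
\quad j\neq k .
$$
These formulas keep their shape when $\varepsilon$, $x$ and $x'$ all change sign.
So for both tensor factors we have to compare $\x_j^{\prime\pm}$ with the
operator $\y_j^{\pm}$ obtained by substituting $\x^{\pm}$ for $x$ on the right.
The function $\psi$ is even by Property {\bf P2} of Section 5. Therefore
\begin{equation}\label{y}
\y_k^{\pm}=-\x_k^{\pm},\qquad
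\y_j^{\pm}=\x_j^{\pm}+\tfrac12|\varepsilon_{jk}|\,\x_k^{\pm}
-\varepsilon_{jk}\,\psi(\x_k^{\pm}),\quad j\neq k .
\end{equation}

\section{Motivation: the exchange relation and the wave equation}

In logarithmic coordinates the exchange relation on the cluster
${\cal A}$-variety reads
$$
a_k+a'_k=\log\bigl(e^{(r+p)/2}+e^{(r-p)/2}\bigr)=\frac r2+\psi^0(p),\qquad
\psi^0(z):=\log\bigl(2\ch(z/2)\bigr).
$$
The operator performing this substitution has a delta function as its kernel.
Up to normalization, the kernel is the integral
$$
\int\exp\frac{S^0-2t(a_k+a_k')}{2\pi ih}\,dt,\qquad
S^0:=t\bigl(r+2\psi^0(p)\bigr).
$$

Quantization changes two things. The function $\psi^0$ is deformed to $\psi$.
The form $p$ splits into the two operators $\x_k^{\pm}$, whose Fourier transforms
are $p\pm t$. Each family should interact only with its own $\x_k^{\pm}$. So one
expects the phase to be a function of $p+t$ plus a function of $p-t$, that is, a
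solution of $\partial_t^2S=\partial_p^2S$. The Cauchy data suggested by $S^0$ are
$$
S|_{t=0}=0,\qquad \partial_tS|_{t=0}=r+2\psi(p).
$$
For these data d'Alembert's formula gives the function $S$ of the Introduction.

\section{The intertwiner}

\subsection{The intertwiner via d'Alembert's formula}

{\it The kernel $G$.} Note that
$\frac12(p+r)=\sum_{l\,|\,\varepsilon_{kl}>0}\varepsilon_{kl}a_l$. The kernel and
the operator of Fock and Goncharov are
\begin{equation}\label{G}
G(a):=\frac1{2\pi^2|\hbar|}\int_\R
\frac{\Phi(-c/d_k-p)}{\Phi(c/d_k-p)}\,
\exp\Bigl(c\,\frac{a_k-\frac12(p+r)}{\pi i\hbar}\Bigr)dc,
\end{equation}
\begin{equation}\label{K}
(\K f)(\ldots,a'_k,\ldots):=
\int_\R G(\ldots,a'_k+a_k,\ldots)\,f(\ldots,a_k,\ldots)\,da_k,
\qquad f\in{\cal S}_\ii .
\end{equation}
The Fourier integral (\ref{G}) is a distribution in $a_k$. Thus in (\ref{K}) one
integrates first over $a_k$ and then over $c$.

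\begin{theorem}\label{main}
The operator $\K$ maps ${\cal S}_\ii$ isomorphically onto ${\cal S}_{\ii'}$, and
extends to a unitary operator $L^2({\cal A}^+_\ii)\to L^2({\cal A}^+_{\ii'})$. It
intertwines the actions of ${\cal H}^\hbar_\ii\otimes{\cal H}^\hbar_{\ii^o}$ and
${\cal H}^\hbar_{\ii'}\otimes{\cal H}^\hbar_{{\ii'}^o}$: for every $j\in I$ and
both signs,
\begin{equation}\label{int}
\K^{-1}\,\x_j^{\prime\pm}\,\K=\y_j^{\pm}\qquad\mbox{on ${\cal S}_\ii$.}
\end{equation}
The operators $\y_j^{\pm}$ are essentially selfadjoint on ${\cal S}_\ii$, and
(\ref{int}) holds for the selfadjoint closures.
\end{theorem}

{\bf Proof.} {\it Step 1: the phase.} Substitute $c=-d_kt$ in (\ref{G}). By
Properties {\bf P1} and {\bf P2},
$$
2\pi ih\bigl(\log\Phi(t-p)-\log\Phi(-t-p)\bigr)
=\int_{-t-p}^{t-p}\Bigl(\psi(z)+\frac z2\Bigr)dz
=\int_{p-t}^{p+t}\psi(z)\,dz-tp .
$$
So the integrand of (\ref{G}) equals $Me^{-ta_k/\pi ih}$, where
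$$
M:=\exp\frac{S}{2\pi ih},\qquad S(t,p,r):=tr+\int_{p-t}^{p+t}\psi(z)\,dz .
$$
Hence (\ref{K}) reads
$$
\K={\cal F}M{\cal F},\qquad
({\cal F}f)(v):=\frac1{\sqrt{2\pi^2|h|}}\int_\R e^{-uv/\pi ih}f(u)\,du,
$$
where ${\cal F}$ is the unitary Fourier transform in the $k$-th variable. By
Property {\bf P3}, we have $|M|=1$, and all derivatives of $M^{\pm1}$ grow at most
polynomially. This gives the first claim.

\vskip 2mm
{\it Step 2: its derivative.} We pass to functions of $t$ and $a_l$, $l\neq k$.
Namely, we replace an operator $A$ on ${\cal S}_\ii$ by
${\cal F}A{\cal F}^{-1}$, and an operator $A'$ on ${\cal S}_{\ii'}$ by
${\cal F}^{-1}A'{\cal F}$, keeping their names. Then $\K$ turns into $M$, and
$$
\pi ih\frac{\partial}{\partial a_k}=-\pi ih\frac{\partial}{\partial a'_k}=t,
\qquad a_k=-a'_k=-\pi ih\frac{\partial}{\partial t}.
$$
In particular $\x_k^{\pm}=p\pm t=-\x_k^{\prime\pm}$. This function commutes with
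$M$, so (\ref{int}) holds for $j=k$.

For $j\neq k$ we get, using (\ref{mut}),
$$
\x_j^{\prime\pm}=\x_j^{\pm}+\tfrac12\bigl(|\varepsilon_{jk}|p+\varepsilon_{jk}r\bigr),
\qquad
\x_j^{\pm}=\sum_{l\neq k}\varepsilon_{jl}a_l+\pi ih\,\xi,\qquad
\xi:=\pm\frac{\hbar_j}{h}\frac{\partial}{\partial a_j}
-\varepsilon_{jk}\frac{\partial}{\partial t}.
$$
By (\ref{skew}) and the chain rule, the vector field $\xi$ acts on functions of
$t,p,r$ as
$\pm|\varepsilon_{jk}|\partial_r-\varepsilon_{jk}(\partial_t\pm\partial_p)$.
Since $\partial_rS=t$ and $(\partial_t\pm\partial_p)S=r+2\psi(p\pm t)$, we obtain
\begin{equation}\label{key}
M^{-1}\x_j^{\prime\pm}M-\x_j^{\pm}
=\tfrac12\bigl(|\varepsilon_{jk}|p+\varepsilon_{jk}r+\xi S\bigr)
=\tfrac12|\varepsilon_{jk}|(p\pm t)-\varepsilon_{jk}\,\psi(p\pm t).
\end{equation}
By (\ref{y}), this is (\ref{int}).

The last claim holds because (\ref{int}) makes $\y_j^{\pm}$ unitarily equivalent
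to the essentially selfadjoint operator $\x_j^{\prime\pm}$. This proves the
theorem.

\vskip 3mm
{\bf Remark 1.} Up to a constant, chosen here to make $\K$ unitary, (\ref{G}) is
the kernel given by the last formula in the proof of Theorem 4.3 of \cite{FG1}.
The display preceding that theorem has
$\sum_{l\,|\,\varepsilon_{kl}<0}\varepsilon_{kl}a_l=\frac12(p-r)$ in place of
$-\frac12(p+r)$. This must be a misprint: it changes $S$ to $S-2tp$, and so adds
the unwanted term $\varepsilon_{jk}(p\pm t)$ to (\ref{key}).

\vskip 3mm
{\bf Remark 2.} We used neither the difference equations for $\Phi$, nor its
analytic continuation, nor the integrality of $\varepsilon$. The theorem holds
for any pair of functions $\phi$, $\Phi$ with Properties {\bf P1}--{\bf P3}.

\subsection{Uniqueness}

The computation in \cite{FG1} also determines the kernel up to a scalar. We
recover this from Theorem \ref{main}. Let ${\cal S}^*_{\ii'}$ be the space of
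tempered distributions on ${\cal A}^+_{\ii'}$.

\begin{proposition}\label{unique}
Let $T:{\cal S}_\ii\to{\cal S}^*_{\ii'}$ be a continuous linear map with
$\x_j^{\prime\pm}T=T\y_j^{\pm}$ for all $j$ and both signs. Then $T$ is a
multiple of $\K$ in each of the following cases.

a) The $k$-th column of $\varepsilon$ is nonzero, and $T$ commutes with
multiplication by $a_l$ for all $l\neq k$. (The latter holds for every operator
of the form (\ref{K}) with a tempered kernel.)

b) The matrix $\varepsilon'$ is invertible.
\end{proposition}

{\bf Proof.} The map $U:=T\K^{-1}$ commutes with all $\x_j^{\prime\pm}$. Taking
differences and sums, we see that it commutes with all partial derivatives, and
with the linear forms given by the rows of $\varepsilon'$. In case a) it also
commutes with $a_l$, $l\neq k$. So in both cases it commutes with every
coordinate on ${\cal A}^+_{\ii'}$.

The standard Gaussian $g$ spans the space of distributions killed by
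$u+\partial/\partial u$ for all coordinates $u$. Hence $Ug=\lambda g$ for a
scalar $\lambda$. Then $U=\lambda$ on the polynomial multiples of $g$, which are
dense in ${\cal S}_{\ii'}$. This proves the proposition.

\vskip 3mm
{\bf Remark.} Some hypothesis is necessary. If $\varepsilon'v=0$ and $v\neq0$,
then $\K$ followed by the translation by $v$ is another unitary intertwiner. If
the $k$-th column of $\varepsilon$ vanishes, we can take $v$ along the $k$-th
axis, and the new intertwiner again has the form (\ref{K}).

\section{Three properties of the quantum logarithm}

Let $h\neq0$ and $z$ be real. Let $\Omega$ be the real line, oriented from left
to right, with a small interval around $0$ replaced by the upper semicircle. The
{\em quantum logarithm} $\phi$ and the {\em quantum dilogarithm} $\Phi$ are
defined by
\begin{equation}\label{phi}
\phi(z):=-\frac{\pi h}{2}\int_\Omega\frac{e^{-isz}\,ds}{\sh(\pi s)\sh(\pi hs)},
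\qquad
\log\Phi(z):=-\frac14\int_\Omega\frac{e^{-isz}}{\sh(\pi s)\sh(\pi hs)}\frac{ds}{s}.
\end{equation}
The following facts are standard; compare Section 4 of \cite{FG2}.

\begin{proposition}
The functions $\Phi$, $\phi$ and $\psi(z)=\phi(z)-z/2$ are smooth on $\R$, and
have these properties.

{\bf (P1)} $2\pi ih\,(\log\Phi)'=\phi$.

{\bf (P2)} The function $\psi$ is even.

{\bf (P3)} The function $\psi$ is real. It grows at most polynomially, and so do
all its derivatives.
\end{proposition}

{\bf Proof.} The integrands in (\ref{phi}) decay exponentially, so we may
differentiate under the integral sign. This gives smoothness and {\bf P1}.

Put $w(s):=-\pi h/\bigl(2\sh(\pi s)\sh(\pi hs)\bigr)$. This function is even, is
real on the real axis, and equals $-1/(2\pi s^2)+O(1)$ near $0$. The odd part
$-i\sin(sz)w(s)$ of the integrand of $\phi$ has a simple pole at $0$ with residue
$iz/2\pi$. Only the semicircle contributes to its integral, which is therefore
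$-\pi i\cdot iz/2\pi=z/2$. So
$$
\psi(z)=\int_\Omega\cos(sz)\,w(s)\,ds
=\int_\Omega w(s)\,ds+\int_\R\bigl(\cos(sz)-1\bigr)w(s)\,ds,
$$
and {\bf P2} follows. The constant $\int_\Omega w(s)\,ds$ is real: complex
conjugation reflects $\Omega$ in the real axis, and $w$ has no residue at $0$.
The last integrand is real. Its derivative of order $m\geq0$ in $z$ is bounded by
$(1+z^2)\,|s|^{\max(m,2)}\,|w(s)|$, which is integrable in $s$. This proves
{\bf P3}, and the proposition.

\end{document}
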